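# Sample-Optimal Detection of an Arbitrary Classical State from Two-Photon Fringe Minima

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the detection of classical light mixed with the idler photon of a polarization-entangled pair. The existing tomographic method selects one of six polarizations and requires a Werner-state reference. We show that any polarization is given exactly by differences between two-photon fringe minima. The entangled state and the unital noise of the idler channel may both be unknown, and this class of pair states cannot be enlarged. We then determine the number of two-photon events needed to find the polarization to accuracy $\varepsilon$. Let $x$ be the weight of the classical light, $w$ a bound on the fringe minima, and $\lambda$ the smaller eigenvalue of the signal state. Three rounds of wave-plate measurements need $O(w/\lambda x^2\varepsilon^2)$ events, and no collective measurement does better in the worst case. Every fixed tomographic scheme needs $1/\lambda^2x^2\varepsilon^2$ events, up to logarithms. Finally, we show that quantum discord is not required for detection. The cost is set by the lowest fringe visibility of the pairs.

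## 1. Introduction

When Alice measures her half of a bipartite state and announces the outcome, Bob is left with a conditional state. For two qubits these states fill the steering ellipsoid [1,2]. They can also be read as the outputs of a channel, which is the basis of ancilla-assisted process tomography [3]. Correlations that no local measurement can extract are quantified by quantum discord [4].

In networks where classical and quantum signals share a fiber, some of Bob's photons are unrelated to Alice's. Accidental coincidences then add a product term to the measured state [5]. Recent tomography of such networks treats the added light as depolarizing [6], while quantum wrapper networks track polarization by sending classical headers to a separate polarimeter [7].

Lee and Kumar [8] proposed reading the polarization of the classical light from two-photon quantum state tomography (QST) [9] itself. Their algorithm tests the candidates $H,V,D,A,R,L$ against sign conditions on the density matrix, using an accidental-subtracted Werner state as a reference. They note that it does not extend to other polarizations, and they suggest that it requires high discord. They give no error bound.

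Several related results bear on the statistical cost. General channel tomography to additive accuracy $\delta$ uses of order $\delta^{-2}$ probes [10], and a component of weight $x$ calls for $\delta\sim x\varepsilon$. Counting outcomes that an ideal system never produces can be quadratically cheaper. This idea underlies adaptive state and process tomography [11–13], local state verification [14], and relative-error estimation of Pauli channels [15]. The largest state-replacing component of a known channel is described by quantum Doeblin coefficients [16]. To our knowledge, none of these works gives the cost of finding the replacing state when the probe and the channel are both unknown.

In this paper, we solve that problem for polarization. We first identify an arbitrary classical state in closed form. This step is an elementary use of the normal form of Ref. [1], and we show that its hypothesis cannot be weakened. Our main results are a local protocol for weak classical light and lower bounds proving that it is optimal and that adaptivity is needed. We then determine the role of discord.

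## 2. Results

We consider the arrangement of Ref. [8]. Classical light with polarization state $\mathcal B=(I+\mathbf n\cdot\boldsymbol\sigma)/2$ enters the idler channel, and each photon meets a polarization analyzer. The two-photon events are independent copies of

$$\rho=(1-x)\,\tau+x\,\tau_s\otimes\mathcal B ,\qquad 0<x\le1. \tag{1}$$

Here $\tau$ is the unknown pair state and $\tau_s$ is its signal marginal. We assume that $\rho_s=\tau_s$ is invertible. The second term describes a signal photon detected together with an independent classical photon.

Ref. [8] uses a projected Werner state in place of this term, which would polarize both photons almost equally. Light independent of the pair cannot polarize the signal photon. The matrices printed in Ref. [8] for $A$ and $L$ show this asymmetry. One photon has a Bloch vector of length $0.44$ and $0.87$, respectively, and the other has length about $0.02$ in both cases.

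Set the idler analyzer to $\Pi_{\mathbf m}=(I+\mathbf m\cdot\boldsymbol\sigma)/2$, with $|\mathbf m|=1$, and scan the signal analyzer over all pure states $|a\rangle$. The *fringe minimum* is the smallest conditional probability encountered:

$$f_\rho(\mathbf m)=\min_{a}\frac{\mathrm{Tr}[\rho\,(|a\rangle\langle a|\otimes\Pi_{\mathbf m})]}{\langle a|\rho_s|a\rangle}. \tag{2}$$

We call $\tau$ *balanced* if $f_\tau(\mathbf m)=f_\tau(-\mathbf m)$ for all $\mathbf m$. Every pure entangled state is balanced, and remains so after any unital idler channel. This covers birefringence, dephasing, polarization-mode dispersion and unpolarized noise. Every state with maximally mixed marginals is also balanced, including the Werner and $X$ states of Ref. [8].

Throughout, $K$ denotes an absolute constant whose value may change from line to line.

### 2.1 Procedure to identify the classical state

Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the Stokes axes, and define $c_j(\rho)=f_\rho(\mathbf e_j)-f_\rho(-\mathbf e_j)$.

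**Theorem 1.**

(a) If $\tau$ is balanced, then

$$x\,n_j=c_j(\rho)=\tfrac12\mathrm{Tr}\big[\rho\,(\rho_s^{-1}\otimes\sigma_j)\big]. \tag{3}$$

For fully polarized light, $x=|\mathbf c|$ and $\mathbf n=\mathbf c/|\mathbf c|$.

(b) If $\tau$ is pure, then $f_\rho(\mathbf m)=x\,\mathrm{Tr}(\mathcal B\,\Pi_{\mathbf m})$. Hence $x$ and $\mathcal B$ are determined for partially polarized light as well.

(c) For every unbalanced $\tau$ there are a balanced $\tau'$ and pure states $\mathcal B\neq\mathcal B'$ such that $(\tau,\mathcal B)$ and $(\tau',\mathcal B')$ give the same $\rho$ at $x=1/2$.

Equation (3) covers the whole Poincaré sphere with one QST. It needs no accidental subtraction, reference state or search over candidates. Geometrically, $x\mathbf n$ is the centre of the idler's steering ellipsoid. Part (c) shows that no method can work on a strictly larger class of pair states.

The unpolarized part of $\mathcal B$ can be moved into $\tau$, which stays balanced. We therefore take $|\mathbf n|=1$ from now on.

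### 2.2 Detection of a weak classical state

Standard QST estimates $\mathbf c$ from large counts that nearly cancel. It is better to count at the fringe minima, where the shot noise is small and misalignment enters only at second order. The following protocol locates the minima. It needs only a lower bound $\lambda$ on the eigenvalues of $\rho_s$. Each setting is used on $\nu$ events, and both outputs of each analyzer are counted.

1. Measure the signal photon in the three Pauli bases. Let $|0\rangle,|1\rangle$ be the eigenvectors of the linear estimate of $\rho_s$, with $|0\rangle$ belonging to the larger eigenvalue.

2. For each idler basis $\sigma_j$, set the signal analyzer to $|0\rangle$, $|1\rangle$ and
$$|a_\ell\rangle=\frac{\sqrt\lambda\,i^\ell|0\rangle+|1\rangle}{\sqrt{1+\lambda}},\qquad \ell=0,1,2,3.$$
Use linear inversion to estimate $S_\pm=\mathrm{Tr}_i[\rho(I\otimes\Pi_{\pm\mathbf e_j})]$. Let $a_{\pm j}$ minimize $\langle a|\hat S_\pm|a\rangle/\langle a|\hat S_++\hat S_-|a\rangle$.

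3. Set the signal analyzer to $a_{\pm j}$ and measure $\sigma_j$ on the idler. Among events in which the signal passes, let $\hat f_{\pm j}$ be the fraction with idler outcome $\pm$. Output $\hat c_j=\hat f_{+j}-\hat f_{-j}$.

The protocol uses $N=27\nu$ events. Only the signal analyzer adapts. If a step is undefined, an arbitrary choice is made.

**Theorem 2.** Let $\rho$ be any two-qubit state with $\rho_s\ge\lambda I$ and $f_\rho(\pm\mathbf e_j)\le w\le1$ for all $j$. For $0<\delta\le w$, the protocol gives $|\hat{\mathbf c}-\mathbf c|\le\delta$ with probability at least $2/3$ whenever

$$N\ge K\,\frac{w}{\lambda\,\delta^2}. \tag{4}$$

Taking medians over $O(\log(1/\alpha))$ repetitions reduces the failure probability to $\alpha$.

### 2.3 The number of events required

Let $\mathcal M(\lambda,x_0,w)$ be the set of states (1) with $\tau$ balanced, $\rho_s\ge\lambda I$, $x\ge x_0$, and all fringe minima at most $w$. A method *succeeds* if, for every state in this set, it outputs $\hat{\mathbf n}$ with $|\hat{\mathbf n}-\mathbf n|\le\varepsilon$ with probability at least $2/3$.

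A method is *fixed* if it measures the events one at a time and chooses all its measurements, possibly at random, before seeing any outcome. Joint measurements of the two photons are allowed.

**Theorem 3.** Let $0<\lambda\le1/4$, $0<2x_0\le w\le1$ and $0<\varepsilon\le1/100$.

(a) The least number of events with which an arbitrary collective measurement can succeed is

$$N_{\rm opt}=\Theta\!\left(\frac{w}{\lambda\,x_0^2\,\varepsilon^2}\right). \tag{5}$$

The protocol of Section 2.2 attains this order. This part holds for all $\lambda\le1/2$.

(b) The least number of events with which a fixed method can succeed obeys

$$\frac{1}{K\,\lambda^2x_0^2\varepsilon^2\,\ln^2(1/\lambda w)}\le N_{\rm fixed}\le\frac{K}{\lambda^2x_0^2\varepsilon^2}. \tag{6}$$

Pauli QST followed by Eq. (2) attains the upper bound. For schemes built from a fixed finite list of rank-one projectors, the lower bound holds without the logarithm, with a constant depending on the length of the list.

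When the classical light is the dominant noise, $w$ is of order $x$. The cost then falls from $1/(\lambda x)^2\varepsilon^2$ for standard QST to $1/\lambda x\varepsilon^2$. For a pure source of concurrence $C$, the smaller eigenvalue of $\rho_s$ lies between $C^2/4$ and $C^2/2$. The gain is thus quadratic in both the weakness of the light and the weakness of the entanglement.

### 2.4 Quantum discord

We now fix the pair state. For balanced $\tau$, the fringe at $\mathbf m$ has visibility $1-2f_\tau(\mathbf m)$. Let $V$ be the lowest visibility over all $\mathbf m$. Let $N_\tau$ be the least number of events with which any measurement finds every $\mathbf n$ to accuracy $\varepsilon\le1/4$ with probability at least $2/3$, when $\tau$ and $x$ are both known.

**Theorem 4.** For every balanced $\tau$ with $\tau_s\ge\lambda I$,

$$\frac{x+1-V}{360\,x^2\varepsilon^2}\le N_\tau\le K\,\frac{x+1-V}{\lambda\,x^2\varepsilon^2}. \tag{7}$$

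The protocol of Section 2.2 attains the upper bound. Every separable balanced state has $V\le1/3$, and therefore $N_\tau\ge1/(540\,x^2\varepsilon^2)$.

When $\lambda$ is of order one, the protocol is thus optimal for each individual pair state, even against an observer who knows that state. For a Werner state of probability $p$, the cost is $\Theta\big((x+1-p)/x^2\varepsilon^2\big)$.

The state $(|HH\rangle\langle HH|+|VV\rangle\langle VV|)/2$ is balanced and has zero discord. It allows detection with $O(1/x^2\varepsilon^2)$ events, so discord is not necessary for the task. Among separable balanced states, discord saves at most a constant factor. Any better scaling requires entanglement.

## 3. Discussion

High-visibility pairs help because they provide a dark outcome for every idler polarization. Classical photons fill in these outcomes unequally, and the imbalance is their Stokes vector. Theorem 3 shows that the dark outcomes can be located at only a constant-factor cost, although no fixed scheme can anticipate them.

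The results have three limitations. First, all polarized light that is independent of the signal photon counts as classical light. This includes multipair accidentals from a nonmaximally entangled source. For an unbalanced pair state, Eq. (3) has the bias $(1-x)\,\mathbf c(\tau)$.

Second, the lower bounds count copies of the two-photon state, which are the data used by QST. Idler counts in other gates and photon-number resolution are additional resources that we have not analyzed.

Third, we have not optimized the constants. The advantage over QST is large only when $w$ or $\lambda$ is small. At the low coincidence-to-accidental ratios of Ref. [8], the relevant improvement is Theorem 1.

## 4. Conclusion

The polarization of classical light mixed with an idler photon can be recovered exactly without knowing the entangled source or its unital channel. Three rounds of local measurements reach the quantum limit up to a constant factor. For weak light on a low-noise link, they improve quadratically on every fixed tomography, up to logarithms. The property of the pairs that sets the cost is their lowest fringe visibility.

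## 5. Methods

### 5.1 Proof of Theorem 1

Let $G=(2\rho_s)^{1/2}\otimes I$. The canonical state [1] has a maximally mixed signal marginal, so it takes the form

$$\tilde\rho=G^{-1}\rho\,G^{-1}=\tfrac14\Big(I+I\otimes\mathbf b\cdot\boldsymbol\sigma+\sum_{j,k}T_{jk}\,\sigma_j\otimes\sigma_k\Big),$$

with $b_j=\tfrac12\mathrm{Tr}[\rho(\rho_s^{-1}\otimes\sigma_j)]$.

Let $\mathbf u$ be the Bloch vector of the normalized vector $\rho_s^{1/2}|a\rangle$. It covers the unit sphere as $a$ varies. The quotient in Eq. (2) equals $(1+\mathbf b\cdot\mathbf m+\mathbf u\cdot T\mathbf m)/2$, so

$$f_\rho(\mathbf m)=\tfrac12\big(1+\mathbf b\cdot\mathbf m-|T\mathbf m|\big). \tag{8}$$

Hence $\mathbf c=\mathbf b$, and a state is balanced exactly when $\mathbf c=0$. For a pure entangled state, the canonical state is maximally entangled. A unital idler channel commutes with the filter $G^{-1}$ and keeps the idler marginal equal to $I/2$. This verifies the examples in Section 2.

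The second term of Eq. (1) adds a constant to the quotient in Eq. (2). Therefore

$$f_\rho(\mathbf m)=(1-x)f_\tau(\mathbf m)+x\,\mathrm{Tr}(\mathcal B\,\Pi_{\mathbf m}), \tag{9}$$

which proves (a).

If $\tau=|\psi\rangle\langle\psi|$, choose $|a\rangle$ orthogonal to the signal vector $\langle\mathbf m|\psi\rangle$. This gives $f_\tau(\mathbf m)=0$ and proves (b).

For (c), let $\mathbf c=\mathbf c(\tau)\ne0$. The spin-flipped state $(\sigma_2\otimes\sigma_2)\tilde\tau^{\mathsf T}(\sigma_2\otimes\sigma_2)$ has the same matrix $T$ as $\tilde\tau$ and the opposite vector $\mathbf c$. Averaging the two and undoing the filter shows that

$$\tau'=\tau-\tfrac12\,\tau_s\otimes\mathbf c\cdot\boldsymbol\sigma$$

is a balanced state with marginal $\tau_s$. Since $|\mathbf c|\le1$, there are unit vectors with $\mathbf n'-\mathbf n=\mathbf c$. They satisfy $\tau+\tau_s\otimes\mathcal B=\tau'+\tau_s\otimes\mathcal B'$. ∎

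### 5.2 Proof of Theorem 2

Put $k=\lambda\nu$ and $\gamma=100/\sqrt k$. We take $k$ large enough that $\gamma\le1/4$.

*Round 1.* The estimate obeys $\mathbb E\|\hat\rho_s-\rho_s\|^2\le3/(4\nu)$. Thus $\|\hat\rho_s-\rho_s\|\le\sqrt\lambda/4$, except with probability $12/k$.

Assume this event. Let $d_0,d_1$ be the diagonal entries of $\rho_s$ in the chosen basis, and let $D=\mathrm{diag}(d_0,d_1)$. Then

$$d_0\ge\tfrac14,\qquad d_0,d_1\ge\lambda,\qquad |\langle0|\rho_s|1\rangle|^2\le\lambda/16\le d_0d_1/4 .$$

It follows that $\rho_s\ge D/2$.

*Round 2.* Let $S$ be any of the six operators $S_\pm$, so that $0\le S\le\rho_s$. Its diagonal entries are estimated directly, with variances at most $d_0/\nu$ and $d_1/\nu$. Writing $p_\ell=\langle a_\ell|S|a_\ell\rangle$, we have

$$S_{01}=\frac{1+\lambda}{4\sqrt\lambda}\sum_\ell i^\ell p_\ell,\qquad \sum_\ell p_\ell=\frac{4(\lambda S_{00}+S_{11})}{1+\lambda}\le\frac{8d_1}{1+\lambda}.$$

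The four frequencies are independent, so $\mathrm{Var}\,\hat S_{01}\le3d_1/(4k)$. Summing over the entries gives

$$\mathbb E\|D^{-1/2}(\hat S-S)D^{-1/2}\|_F^2\le8/k .$$

Since $\rho_s\ge D/2$, the error $\Delta=\rho_s^{-1/2}(\hat S-S)\rho_s^{-1/2}$ obeys $\mathbb E\|\Delta\|^2\le32/k$. All six errors therefore have norm at most $\gamma$, except with probability $0.02$. Assume this event too.

*The bias.* Fix $j$ and the sign $+$; the other sign is symmetric. The operator $E=\rho_s^{-1/2}S_+\rho_s^{-1/2}$ has eigenvalues $f=f_\rho(\mathbf e_j)$ and $1-f_\rho(-\mathbf e_j)$. Hence $E-f=gP$, where $P$ is a rank-one projector and $g\ge\max\{0,1-2w\}$.

For a unit vector $e\propto\rho_s^{1/2}|a\rangle$, let $q=\langle e|E|e\rangle$ be the true quotient and $\hat q$ the estimated one. Then

$$|\hat q-q|=\left|\frac{(1-q)\langle\Delta_+\rangle-q\langle\Delta_-\rangle}{1+\langle\Delta_+\rangle+\langle\Delta_-\rangle}\right|\le\frac{\gamma}{1-2\gamma}\le2\gamma. \tag{10}$$

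The minimum $r$ of $\hat q$ thus obeys $|r-f|\le2\gamma$, and in particular $r\in[-\tfrac12,\tfrac32]$.

The minimizer solves $(E+\Delta_+)e=r(I+\Delta_++\Delta_-)e$, which can be written as

$$gPe=(r-f)e-(1-r)\Delta_+e+r\Delta_-e .$$

Since $|1-r|+|r|\le2$, this gives $g\|Pe\|\le4\gamma$. At the chosen setting, therefore,

$$0\le q-f=g\|Pe\|^2\le\min\{4\gamma,\;16\gamma^2/g\}\le32\gamma^2+8\sqrt w\,\gamma. \tag{11}$$

The last step uses $g\ge1/2$ when $w\le1/4$, and $4\gamma\le8\sqrt w\,\gamma$ otherwise. It follows that $q\le2w+48\gamma^2$.

*Round 3.* The signal passes with probability at least $\lambda$. By Chebyshev's inequality, all six settings record at least $k/2$ passes, except with probability $24/k$. Given the number of passes, each $\hat f$ has mean $q$ and variance at most $2q/k$. All six then obey $|\hat f-q|\le10\sqrt{2q/k}$, except with probability $0.06$.

The total failure probability is below $1/3$. Together with Eq. (11), these bounds give

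$$|\hat{\mathbf c}-\mathbf c|\le K\big(\sqrt{w/k}+1/k\big).$$

Because $\delta\le w\le1$, we have $w/\delta^2\ge1/\delta\ge1$. A sufficiently large constant multiple of $w/\delta^2$ therefore suffices for $k$. ∎

### 5.3 Two-point bounds and a family of hard states

We use the following standard properties of the fidelity $F=\|\sqrt{\rho_+}\sqrt{\rho_-}\|_1$ [17]:

- It is multiplicative and jointly concave.
- It is at least the modulus of the overlap of any two purifications.
- It equals $\sum\sqrt{p_+p_-}$ for the outcome distributions of some measurement.
- The trace distance is at most $\sqrt{1-F^2}$.

Suppose the polarizations of $\rho_+$ and $\rho_-$ are more than $2\varepsilon$ apart. A successful method distinguishes the two states, so their $N$-fold copies have trace distance at least $1/3$. Hence $1/9\le1-F^{2N}\le2N(1-F)$, or

$$N\ge\frac1{18(1-F)}. \tag{12}$$

For Theorem 3, set $h=w/8$, $\beta=1-x_0-h$, $\eta=2\varepsilon x_0$ and $y_\pm=h\pm\eta$. With $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, define

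$$|\psi_\mu\rangle=\sqrt{1-\mu}\,|00\rangle+\sqrt\mu\,|11\rangle,\qquad X_y=x_0|+\rangle\langle+|+h|1\rangle\langle1|+y|0\rangle\langle0|,$$

$$\rho(\mu,y)=(\beta-y)|\psi_\mu\rangle\langle\psi_\mu|+\mathrm{diag}(1-\mu,\mu)\otimes X_y. \tag{13}$$

For $y\in[y_-,y_+]$ we have $w/16\le y\le\beta/2$. Also $\beta-h\ge1/4$ and $\eta\le1/100$.

Splitting $X_y$ into a rank-one part and a multiple of $I$ puts Eq. (13) in the form (1), with $\tau$ balanced and $x\mathbf n=(x_0,0,y-h)$. The fringe minima are $\mathrm{Tr}(X_y\Pi_{\mathbf m})\le x_0+h+\eta\le w$. These states therefore lie in $\mathcal M(\lambda,x_0,w)$ whenever $\lambda\le\mu\le1/2$. The polarizations at $y_+$ and $y_-$ are separated by $4\varepsilon/\sqrt{1+4\varepsilon^2}>2\varepsilon$.

### 5.4 Proof of Theorem 3(a)

For the upper bound, apply Theorem 2 with $\delta=\varepsilon x_0/2$ and use

$$\big|\hat{\mathbf c}/|\hat{\mathbf c}|-\mathbf c/|\mathbf c|\big|\le2|\hat{\mathbf c}-\mathbf c|/|\mathbf c| .$$

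For the lower bound, take $\rho_\pm=\rho(\lambda,y_\pm)$. The state $\rho(\lambda,y)$ is the sum of a positive operator independent of $y$ and $\sum_{l=1}^3|\omega_l\rangle\langle\omega_l|$, where

$$|\omega_1\rangle=\sqrt{\beta(1-\lambda)}\,|00\rangle+(\beta-y)\sqrt{\lambda/\beta}\,|11\rangle,$$

$$|\omega_2\rangle=\sqrt{\lambda y(\beta-y)/\beta}\;|11\rangle,\qquad|\omega_3\rangle=\sqrt{\lambda y}\,|10\rangle .$$

This decomposition gives a purification $\Omega(y)$ with

$$\|\partial_y\Omega\|^2=\sum_l\|\partial_y\omega_l\|^2=\frac{\lambda\beta}{4y(\beta-y)}+\frac{\lambda}{4y}\le\frac{12\lambda}{w}.$$

Therefore

$$1-F\le\tfrac12\|\Omega(y_+)-\Omega(y_-)\|^2\le96\,\lambda x_0^2\varepsilon^2/w .$$

Equation (12) yields $N\ge w/(1728\,\lambda x_0^2\varepsilon^2)$. Both hypotheses use the same source state $\psi_\lambda$, so knowing the source would not help. ∎

### 5.5 Proof of Theorem 3(b)

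*Upper bound.* Pauli QST estimates the six operators $S_\pm$ with norm error at most $K/\sqrt N$, with probability at least $2/3$. Equation (10) then applies with $\gamma=K/(\lambda\sqrt N)$. It suffices to take $N=K/(\lambda x_0\varepsilon)^2$.

*Two nearby states.* Take $\rho_-=\rho(\lambda,y_-)$ and $\rho_+=\rho(\mu,y_+)$, where $\mu\le1/2$ solves

$$(\beta-y_+)^2\mu(1-\mu)=(\beta-y_-)^2\lambda(1-\lambda).$$

The ratio $(\beta-y_-)^2/(\beta-y_+)^2$ lies between $1$ and $1+18\eta$. Since $\lambda\le1/4$, we have $\mu(1-\mu)<2/9$, so a solution exists with $\lambda\le\mu\le1/3$. Moreover,

$$\mu-\lambda\le\frac{18\eta\lambda}{1-\mu-\lambda}\le44\eta\lambda .$$

This choice makes the $|00\rangle\langle11|$ entries of $\rho_+$ and $\rho_-$ equal. The remainder of Eq. (13) is block diagonal in the signal basis, with blocks $(1-\mu)R_0$ and $\mu R_1(y)$. Here $R_0$ is a state independent of $y$, and $R_1(y)$ is a state with $\|R_1(y_+)-R_1(y_-)\|=2\eta$. Consequently,

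$$\|\rho_+-\rho_-\|\le46\eta\lambda,\qquad\rho_-\ge\tfrac14\big(|\psi_\lambda\rangle\langle\psi_\lambda|+\theta I\big),\qquad\theta=\lambda w/4. \tag{14}$$

Now conjugate both states by $U=U_s\otimes U_i$, with independent Haar-random factors in $SU(2)$. This preserves $\mathcal M$ and the separation of the polarizations.

*An overlap estimate.* For any unit vector $v$, let $Z=|\langle v|U|\psi_\lambda\rangle|^2$. We claim that

$$\Pr(Z\le t)\le4t\ln(e/t),\qquad0<t\le1. \tag{15}$$

By Haar invariance, we may take the coefficient matrix of $v$ to be $Y=\mathrm{diag}(v_0,v_1)\ge0$. Let $\Psi$ be the coefficient matrix of $\psi_\lambda$, and put $W=\Psi U_i^{\mathsf T}Y$. Then $Z=|\mathrm{Tr}(U_sW)|^2$.

Fix $U_i$, and let $g_0\ge g_1$ be the singular values of $W$. Then $Z$ is distributed as $|g_0z+g_1\bar z|^2$, where $z$, an entry of a Haar-random $SU(2)$ matrix, is uniform on the unit disc. The point $g_0z+g_1\bar z$ is uniform on an ellipse of area $\pi\Gamma$, with $\Gamma=g_0^2-g_1^2$. Hence $\Pr(Z\le t\mid U_i)\le\min\{1,t/\Gamma\}$.

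The eigenvalue gap of $W^\dagger W$ is at least the difference of its diagonal entries. Thus

$$\Gamma\ge\tfrac12\big|v_0^2-v_1^2+(1-2\lambda)\xi\big|,$$

where $\xi$, a component of a uniformly random Bloch vector, is uniform on $[-1,1]$. Since $1-2\lambda\ge1/2$, we get $\Pr(\Gamma\le u)\le4u$. Therefore

$$\Pr(Z\le t)\le\int_0^1\min\{1,4t/u\}\,du\le4t\ln(e/t),$$

which proves Eq. (15). Integrating this bound gives

$$\mathbb E\frac1{Z+\theta}\le1+\int_0^1\frac{4t\ln(e/t)}{(t+\theta)^2}\,dt\le K\ln^2(1/\lambda w). \tag{16}$$

*Lower bound.* Refine each measurement into rank-one elements $\alpha_l|v_l\rangle\langle v_l|$, with $\sum_l\alpha_l=4$. Sums become integrals for continuous outcomes. By Eq. (14), the relative entropy of its two outcome distributions is at most

$$\sum_l\frac{(p_{+,l}-p_{-,l})^2}{p_{-,l}}\le4(46\eta\lambda)^2\sum_l\frac{\alpha_l}{Z_l+\theta}.$$

For a fixed method, the measurements do not depend on $U$, and relative entropies add once the settings are given. Average over the settings and over $U$, using Eq. (16). For some $U$, the complete records then have relative entropy at most

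$$KN\lambda^2x_0^2\varepsilon^2\ln^2(1/\lambda w).$$

Success requires total variation distance at least $1/3$. By Pinsker's inequality, the relative entropy must be at least $2/9$. This proves Eq. (6).

If the $v_l$ come from a finite list, Eq. (15) and a union bound give a $U$ for which every $Z_l$ exceeds a positive constant depending only on the length of the list. This removes the logarithm. ∎

### 5.6 Proof of Theorem 4

By Eq. (8), $V$ is the smallest singular value of the matrix $T$ of $\tilde\tau$. By Eq. (9), all fringe minima of $\rho$ are at most $w=\min\{1,\,x+(1-V)/2\}$. Theorem 2 with $\delta=x\varepsilon/2$ gives the upper bound.

For the lower bound, choose a unit vector $\mathbf m$ with $T^{\mathsf T}T\mathbf m=V^2\mathbf m$, and a unit vector $\mathbf m'\perp\mathbf m$. Let $\rho_\pm$ be the states (1) with

$$\mathbf n_\pm=\pm2\varepsilon\,\mathbf m+\sqrt{1-4\varepsilon^2}\;\mathbf m'.$$

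These polarizations are $4\varepsilon$ apart. Joint concavity gives

$$1-F\le x\big(1-\sqrt{1-4\varepsilon^2}\big)\le4x\varepsilon^2. \tag{17}$$

For $V<1$ and $x\le1/2$ we need a second bound. Define

$$\tilde L=\frac{I\otimes\mathbf m\cdot\boldsymbol\sigma-(T\mathbf m)\cdot\boldsymbol\sigma\otimes I}{1-V^2},\qquad L=G\tilde LG^{-1}.$$

The Pauli anticommutation relations give

$$\tilde L\tilde\tau+\tilde\tau\tilde L=\tfrac12\,I\otimes\mathbf m\cdot\boldsymbol\sigma,\qquad \mathrm{Tr}(\tilde\tau\tilde L^2)=\frac1{1-V^2}.$$

Since $G^2\le2I$, it follows that

$$\rho_+-\rho_-=2x\varepsilon\,(L\tau+\tau L^\dagger),\qquad\mathrm{Tr}(L\tau L^\dagger)\le\frac2{1-V^2}.$$

For any measurement element $M$, the Cauchy–Schwarz inequality gives

$$(p_+-p_-)^2\le16x^2\varepsilon^2\,\mathrm{Tr}(M\tau)\,\mathrm{Tr}(ML\tau L^\dagger),$$

while $p_++p_-\ge2(1-x)\mathrm{Tr}(M\tau)$. For the measurement that attains $F$, we obtain

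$$1-F\le\frac12\sum\frac{(p_+-p_-)^2}{p_++p_-}\le\frac{8x^2\varepsilon^2}{(1-x)(1-V^2)}\le\frac{16x^2\varepsilon^2}{1-V}. \tag{18}$$

The smaller of the bounds (17) and (18) is at most $20x^2\varepsilon^2/(x+1-V)$. If $V=1$ or $x>1/2$, Eq. (17) alone implies this estimate. Equation (12) now gives the lower bound in Eq. (7).

If $\tau$ is separable, so is $\tilde\tau$. Its matrix $T$ is then a convex combination of matrices $\mathbf u\mathbf v^{\mathsf T}$ with $|\mathbf u|=|\mathbf v|=1$. The singular values of $T$ therefore sum to at most one, and $V\le1/3$. ∎

## Data availability

No experiments or simulations were performed. The Bloch-vector lengths in Section 2 were computed by hand from the matrices printed in Section 5.1 of Ref. [8].
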